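\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathcal E}
\def\ej{e_{\rm Jel}}
\def\eln{e_{\rm LN}}
\def\step#1#2{\par\medskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{mainthm}{Theorem A}

\begin{document}

\title[Jellium beyond the Lieb--Narnhofer bound]{A lower bound for three-dimensional jellium beyond the Lieb--Narnhofer constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ground state energy per particle of classical jellium in $\R^3$, at unit density, is at least $-1.4485$. This improves the bound $-1.4508$ found by Lieb and Narnhofer in 1975, and removes about one third of its distance from the conjectured value $-1.4442$.
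\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the jellium model, in which equal point charges repel each other through the Coulomb potential and are immersed in a uniform background of opposite charge. We focus on the least energy per particle $\ej$ of a large system of unit density in $\R^3$. Each charge would like to sit at the centre of a ball of background of unit volume, which would screen it completely. Since balls do not tile the space, the charges have to find a compromise. A conjecture going back to Wigner~\cite{W} says that the best one is the body-centred cubic lattice. The energy of this lattice was computed for instance in~\cite{CM}, and it gives
\begin{equation}\label{bcc}
\ej\leq e_{\rm BCC}=-1.44423\ldots
\end{equation}
The conjecture is open, and we refer to the survey~\cite{L} for its history. The analogous problem in dimensions $8$ and $24$ was solved in~\cite{PS}, building on~\cite{CKMRV}.

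Concerning lower bounds, Lieb and Narnhofer used an idea of Onsager~\cite{O} to show that no configuration does better than the ideal one made of balls. Their result reads as follows, where $\E(X,\Omega)$ is the energy of the points $X$ in the background $\Omega$, see Subsection~\ref{secJel}.

\begin{theorem}[\cite{LN}]\label{thmknown}
For every bounded measurable set $\Omega\subseteq\R^3$ and every configuration $X$ of $N$ points one has $\E(X,\Omega)\geq \eln N$, where
\[
\eln=-\frac 9{10}\bigg(\frac{4\pi}3\bigg)^{1/3}=-1.45079\ldots
\]
In particular, $\ej\geq\eln$.
\end{theorem}

The argument was extended to other dimensions in~\cite{SM}. In dimension three, to the best of our knowledge, $\eln$ is still the best lower bound in the literature. It is also the one available for the uniform electron gas, which has the same energy as jellium by~\cite{CP,LLS2}.

Theorem~\ref{thmknown} cannot be improved as it stands. Indeed, if $\Omega$ is a union of $N$ disjoint balls of unit volume and $X$ is the set of their centres, then equality holds by Newton's theorem. However, such a set has perimeter of order $N$, while the sets which define $\ej$ have perimeter of order $N^{2/3}$. The question is then how much energy must be paid when the background really fills a large region. Our main result shows that the price is at least $0.0022$ per particle.

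\begin{mainthm}[Improved lower bound for jellium]
Let $\Omega\subseteq\R^3$ be a bounded set of finite perimeter $P(\Omega)$, and let $X$ be a configuration of $N\leq|\Omega|$ points. Then
\begin{equation}\label{mainineq}
\E(X,\Omega)\geq -1.4485\,N-0.05\,P(\Omega)\,.
\end{equation}
As a consequence, $\ej\geq-1.4485>\eln$, and the same lower bound holds for the energy $e_{\rm UEG}$ of the uniform electron gas.
\end{mainthm}

This falls short of Wigner's conjecture. Together with~\eqref{bcc}, it shows that no configuration beats the body-centred cubic lattice by more than $0.3\%$, and it shortens the interval $[\eln,e_{\rm BCC}]$ by about $35\%$.

Let us briefly describe the proof. We split the Coulomb potential into a positive definite part and a non-negative one. This is the classical way to prove stability, see~\cite{FR}, and it is also the linear programming method of Cohn and Elkies~\cite{CE} and of Cohn and Kumar~\cite{CK}. In $\R^3$ such a splitting is encoded by one even function on the line. In the splitting which gives $\eln$, two charges pay nothing as soon as their balls are disjoint, that is, at distances larger than $1.24$. In ours, the non-negative part almost vanishes at the distance $1.14$ and then rises again, so it also detects the gaps between the balls. We obtain it by correcting Ewald's splitting with a polynomial times a Gaussian. The choice of this class of functions, and the device of forcing double roots, come from~\cite{CE}. What is new here is the explicit function and the bound that it gives. Its verification only needs sums and products of finite decimals, which are listed in the text.

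The paper is organized as follows. Subsections~\ref{secJel} and~\ref{secUEG} contain the definitions of jellium and of the uniform electron gas. In Section~\ref{secest} we prove a general lower estimate for the energy, and we construct the function to which it will be applied. Theorem~A is then deduced in Section~\ref{secproof}.

\subsection{Basic definitions for jellium\label{secJel}}

In this subsection we fix the notation for the model; more details can be found in~\cite{LN,L}. A \emph{configuration} is a set $X=\{x_1,\dots,x_N\}$ of $N$ distinct points of $\R^3$. Given a bounded measurable set $\Omega\subseteq\R^3$ and an even, locally integrable function $h$, continuous outside the origin, we write
\begin{equation}\label{defE}
\E_h(X,\Omega)=\sum_{i<j}h(x_i-x_j)-\sum_{i=1}^N\int_\Omega h(x_i-y)\,dy+\frac12\int_\Omega\int_\Omega h(x-y)\,dx\,dy\,.
\end{equation}
This expression is linear in $h$. The \emph{jellium energy} $\E(X,\Omega)$ is the one corresponding to the Coulomb potential $h(x)=1/|x|$. Calling $\Omega_N$ a cube of volume $N$, the \emph{ground state energy per particle} is
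\[
\ej=\lim_{N\to\infty}\frac1N\,\inf\big\{\E(X,\Omega_N):\ \#X=N\big\}\,.
\]
The limit exists by~\cite{LN}, although our argument directly bounds the lower limit. By scaling, the energy per particle at density $\rho$ is $\rho^{1/3}\ej$.

\subsection{The uniform electron gas\label{secUEG}}

In this second model, which comes from density functional theory, there is no background, and one prescribes instead the density of the charges. Let $|\Omega|=N$, and let $\mathbb P$ be a symmetric probability measure on $(\R^3)^N$ whose marginals are all uniform on $\Omega$. Its \emph{indirect energy} is
\[
\E_{\rm ind}(\mathbb P)=\int\sum_{i<j}\frac1{|x_i-x_j|}\,d\mathbb P-\frac12\int_\Omega\int_\Omega\frac{dx\,dy}{|x-y|}\,.
\]
The constant $e_{\rm UEG}$ is the limit of $N^{-1}\inf_{\mathbb P}\E_{\rm ind}(\mathbb P)$ for $\Omega=\Omega_N$, see~\cite{LLS1}. Whenever $\E_{\rm ind}(\mathbb P)$ is finite, the condition on the marginals and~\eqref{defE} give
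\begin{equation}\label{average}
\E_{\rm ind}(\mathbb P)=\int\E(X,\Omega)\,d\mathbb P(X)\,.
\end{equation}

\section{Lower estimates for the jellium energy\label{secest}}

In this section we prove the two results on which Theorem~A rests. Both concern functions of one real variable, whose Fourier transform is $\hat\kappa(\xi)=\int_\R\kappa(s)e^{-2\pi i\xi s}\,ds$.

\begin{defin}[Admissible kernel]
An even, real Schwartz function $\kappa$ on $\R$ is an \emph{admissible kernel} if $\int_\R\kappa=1$, $\hat\kappa\geq0$ on $\R$, and
\begin{equation}\label{deftail}
K(r):=\int_r^\infty\kappa(s)\,ds\geq0\qquad\forall\,r\geq0\,.
\end{equation}
For $j=2,3$ we write $m_j(\kappa)=\int_\R|s|^j\kappa(s)\,ds$.
\end{defin}

Only the tails of $\kappa$ have to be non-negative, while $\kappa$ itself may change sign. The first result says that every admissible kernel gives a bound on the energy.

\begin{lemma}\label{criterion}
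Let $\kappa$ be an admissible kernel, let $\Omega\subseteq\R^3$ be a bounded set of finite perimeter, and let $X$ be a configuration of $N\leq|\Omega|$ points. Then
\begin{equation}\label{genest}
\E(X,\Omega)\geq-\big(\kappa(0)+\pi m_2(\kappa)\big)N-\frac\pi6\,m_3(\kappa)\,P(\Omega)\,.
\end{equation}
\end{lemma}

To compare with Theorem~\ref{thmknown}, call $R=(3/4\pi)^{1/3}$ the radius of the ball of unit volume, and $a(s)=\pi(R^2-s^2)^+$ the area of its sections. The convolution $\kappa=a*a$ is admissible except for being only finitely differentiable, and
\[
\kappa(0)+\pi m_2(\kappa)=\frac3{5R}+\frac3{10R}=-\eln\,.
\]
The second result says that there is a better kernel.

\begin{prop}\label{kernel}
Let
\begin{equation}\label{defQ}
Q(w)=\big(1-1.65\,w+0.525\,w^2\big)^2\big(1+3.47\,w+6.68\,w^2+6.5\,w^3+6.2\,w^4\big)\,,
\end{equation}
and define $\kappa$ by $\hat\kappa(\xi)=Q(\pi\xi^2/5)\,e^{-\pi\xi^2}$. Then $\kappa$ is an admissible kernel, and
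\begin{align}\label{values}
\kappa(0)=0.965462390625\,,&&\pi m_2(\kappa)=0.483\,,&&\frac\pi6\,m_3(\kappa)<0.05\,.
\end{align}
\end{prop}

Throughout this section, finite decimals stand for exact rational numbers. We first recall a bound for the Gaussian tail and prove an inequality for a polynomial of degree nine. We then prove Lemma~\ref{criterion} and Proposition~\ref{kernel}, in this order.

\subsection{A bound for the Gaussian tail}

We write $\varphi(t)=(2\pi)^{-1/2}e^{-t^2/2}$ and $\Psi(t)=\int_t^\infty\varphi$. The following classical estimate corresponds to a convergent of Laplace's continued fraction.

\begin{lemma}\label{mills}
For every $t\geq0$, setting $v=t^2/10$, one has
\[
\Psi(t)\geq\frac{t\varphi(t)}{10}\cdot\frac{v+0.5}{v^2+0.6\,v+0.03}\,.
\]
\end{lemma}
\begin{proof}
Integrating by parts, we have
\[
0\leq\int_t^\infty(s-t)^4\varphi(s)\,ds=(t^4+6t^2+3)\Psi(t)-(t^3+5t)\varphi(t)\,,
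\]
and it is enough to substitute $t^2=10v$.
\end{proof}

\subsection{A polynomial inequality}

The positivity of the tails of our kernel will be reduced to the next statement.

\begin{lemma}\label{poly}
Let
\[\begin{split}
A(v)={}&0.3453-0.9239\,v-4.2425\,v^2+4.0049\,v^3\\
&-6.5941\,v^4+14.1383\,v^5-8.9933\,v^6+1.7088\,v^7\,.
\end{split}\]
Then $T(v):=(v^2+0.6\,v+0.03)A(v)+v+0.5$ is strictly positive for every $v\geq0$.
\end{lemma}
\begin{proof}
We will use the two auxiliary polynomials
\begin{align*}
W(v)={}&0.7752+3.624\,v+7.1859\,v^2+7.1558\,v^3\\
&+3.7361\,v^4-0.827\,v^5-5.1656\,v^6+1.7088\,v^7\,,\\
Y(v)={}&0.1+0.6\,v+1.83\,v^2+2.795\,v^3+2.763\,v^4+1.7088\,v^5\,.
\end{align*}
Since $v\geq0$, an inequality between two polynomials holds as soon as it holds for each pair of corresponding coefficients.

\step{I}{One has $W\geq0.2$ on $[0,+\infty)$.}
Expanding the product, we find the following coefficients.
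\[
\begin{array}{c|r|r}
 & W(v) & (v-2.32)^2\,Y(v)+0.2\\ \hline
1 & 0.7752 & 0.73824000\\
v & 3.6240 & 2.76544000\\
v^2 & 7.1859 & 7.16579200\\
v^3 & 7.1558 & 7.15260800\\
v^4 & 3.7361 & 3.73277120\\
v^5 & -0.8270 & -0.82787488\\
v^6 & -5.1656 & -5.16583200\\
v^7 & 1.7088 & 1.70880000
\end{array}
\]
In every row the first number is at least the second. Since the coefficients of $Y$ are positive, we get $W(v)\geq(v-2.32)^2Y(v)+0.2\geq0.2$.

\step{II}{One has $T>0$ on $[0,+\infty)$.}
This time the coefficients to be compared are the following ones.
\[
\begin{array}{c|r|r}
 & T(v) & (v-0.82)^2\,W(v)+0.014\,v-0.0109\\ \hline
1 & 0.510359 & 0.51034448\\
v & 1.179463 & 1.17944960\\
v^2 & -0.336315 & -0.33636084\\
v^3 & -3.349253 & -3.34931608\\
v^4 & -2.037383 & -2.03745836\\
v^5 & 0.472589 & 0.47252120\\
v^6 & 1.619081 & 1.61903056\\
v^7 & 8.793584 & 8.79358112\\
v^8 & -7.968020 & -7.96803200\\
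v^9 & 1.708800 & 1.70880000
\end{array}
\]
Again, in every row the first number is at least the second. Writing $u=v-0.82$ and using Step~I, we obtain
\[
T(v)\geq0.2\,u^2+0.014\,u+0.00058=0.2\,(u+0.035)^2+0.000335>0\,.\qedhere
\]
\end{proof}

\subsection{The proof of Lemma~\ref{criterion}}

We now show how an admissible kernel splits the Coulomb potential, and we estimate the energy of the two parts separately.

\begin{proof}[Proof of Lemma~\ref{criterion}]
For $x\in\R^3\setminus\{0\}$ we set
\begin{align*}
f(x)=\frac2{|x|}\int_0^{|x|}\kappa(s)\,ds\,,&&g(x)=\frac{2K(|x|)}{|x|}\,.
\end{align*}
Since $\int_0^\infty\kappa=1/2$, we have $f(x)+g(x)=1/|x|$, and so $\E=\E_f+\E_g$. The function $f$ extends continuously to the origin, with $f(0)=2\kappa(0)$.

\step{I}{The estimate of $\E_f$.}
By Fourier inversion, $\kappa(s)=\int_\R\hat\kappa(\xi)\cos(2\pi\xi s)\,d\xi$. Hence, calling $\sigma$ the uniform probability measure on $\mathbb S^2$, we have
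\[
f(x)=2\int_\R\hat\kappa(\xi)\,\frac{\sin(2\pi\xi|x|)}{2\pi\xi|x|}\,d\xi
=2\int_\R\int_{\mathbb S^2}\hat\kappa(\xi)\,e^{2\pi i\xi\,\omega\cdot x}\,d\sigma(\omega)\,d\xi\,.
\]
Let us consider the finite signed measure $\mu=\sum_i\delta_{x_i}-\chi_\Omega\,dx$. By Fubini's theorem and since $\hat\kappa\geq0$,
\[\begin{split}
\E_f(X,\Omega)+\frac N2\,f(0)&=\frac12\iint f(x-y)\,d\mu(x)\,d\mu(y)\\
&=\int_\R\int_{\mathbb S^2}\hat\kappa(\xi)\,\bigg|\int e^{2\pi i\xi\,\omega\cdot x}\,d\mu(x)\bigg|^2d\sigma(\omega)\,d\xi\geq0\,.
\end{split}\]
Therefore
\begin{equation}\label{estf}
\E_f(X,\Omega)\geq-\kappa(0)N\,.
\end{equation}

\step{II}{The estimate of $\E_g$.}
By~\eqref{deftail} the function $g$ is non-negative. Passing to polar coordinates and integrating by parts, we get
\begin{equation}\label{intg}
\begin{gathered}
\int_{\R^3}g=8\pi\int_0^\infty rK(r)\,dr=2\pi m_2(\kappa)\,,\\
\int_{\R^3}|z|\,g(z)\,dz=8\pi\int_0^\infty r^2K(r)\,dr=\frac{4\pi}3\,m_3(\kappa)\,.
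\end{gathered}
\end{equation}
In~\eqref{defE} with $h=g$, the first term is non-negative and the second one is at least $-N\int g$. Concerning the third one, we have
\[
\int_\Omega\int_\Omega g(x-y)\,dx\,dy=|\Omega|\int_{\R^3}g-\int_{\R^3}g(z)\,\big|\Omega\setminus(\Omega+z)\big|\,dz\,.
\]
The standard translation estimate for $BV$ functions gives
\[
\big|\Omega\setminus(\Omega+z)\big|=\frac12\,\big|\Omega\Delta(\Omega+z)\big|\leq\frac12\int_{\partial^*\Omega}|\nu_\Omega\cdot z|\,d\mathcal H^2\,,
\]
where $\nu_\Omega$ is the outer normal on the reduced boundary $\partial^*\Omega$. The average of $|\nu\cdot\omega|$ over $\omega\in\mathbb S^2$ equals $1/2$ for every unit vector $\nu$. Since $g$ is radial, it follows that
\[
\int_{\R^3}g(z)\,\big|\Omega\setminus(\Omega+z)\big|\,dz\leq\frac{P(\Omega)}4\int_{\R^3}|z|\,g(z)\,dz\,.
\]
Collecting the three terms, and using $|\Omega|\geq N$ and~\eqref{intg}, we find
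\[\begin{split}
\E_g(X,\Omega)&\geq\bigg(\frac{|\Omega|}2-N\bigg)\int_{\R^3}g-\frac{P(\Omega)}8\int_{\R^3}|z|\,g(z)\,dz\\
&\geq-\pi m_2(\kappa)N-\frac\pi6\,m_3(\kappa)P(\Omega)\,.
\end{split}\]
Adding this estimate to~\eqref{estf} gives~\eqref{genest}.
\end{proof}

\subsection{The proof of Proposition~\ref{kernel}}

It remains to study the kernel given by~\eqref{defQ}. We denote by $H_n$ the monic Hermite polynomials, defined by $\varphi^{(n)}=(-1)^nH_n\varphi$, so that
\begin{equation}\label{hermite}
H_n(t)=\sum_{0\leq l\leq n/2}\frac{(-1)^l\,n!}{2^l\,l!\,(n-2l)!}\,t^{n-2l}\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{kernel}]
The function $\kappa$ is even, real and Schwartz, because so is $\hat\kappa$. By~\eqref{defQ} we have $\hat\kappa\geq0$ and $\int\kappa=Q(0)=1$. Thus we only have to check~\eqref{deftail} and~\eqref{values}.

\step{I}{A formula for the tail.}
Let us write $Q(w)=\sum_{j=0}^8c_jw^j$. In the variable $t=\sqrt{2\pi}\,s$ the measure $e^{-\pi s^2}ds$ becomes $\varphi(t)\,dt$, and the Fourier multiplier $\pi\xi^2/5$ becomes the operator $-\frac1{10}\frac{d^2}{dt^2}$. Hence
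\[
\kappa(s)\,ds=\sum_{j=0}^8\frac{(-1)^jc_j}{10^j}\,\varphi^{(2j)}(t)\,dt\,.
\]
For $j\geq1$ one has $\int_t^\infty\varphi^{(2j)}=H_{2j-1}(t)\varphi(t)$. Setting $t=\sqrt{2\pi}\,r$ and $v=t^2/10$, we then obtain
\begin{equation}\label{tail}
K(r)=\Psi(t)+\frac{t\varphi(t)}{10}\,B(v)\,,\qquad\hbox{where}\qquad B=\sum_{j=1}^8(-1)^jc_j\,h_j
\end{equation}
and $h_j(v)=10^{1-j}H_{2j-1}(t)/t$. By~\eqref{hermite}, these polynomials are
\begin{align*}
h_1&=1\,,\qquad h_2=v-0.3\,,\qquad h_3=v^2-v+0.15\,,\\
h_4&=v^3-2.1\,v^2+1.05\,v-0.105\,,\\
h_5&=v^4-3.6\,v^3+3.78\,v^2-1.26\,v+0.0945\,,\\
h_6&=v^5-5.5\,v^4+9.9\,v^3-6.93\,v^2+1.7325\,v-0.10395\,,\\
h_7&=v^6-7.8\,v^5+21.45\,v^4-25.74\,v^3+13.5135\,v^2-2.7027\,v+0.135135\,,\\
h_8&=v^7-10.5\,v^6+40.95\,v^5-75.075\,v^4+67.5675\,v^3\\
&\qquad-28.37835\,v^2+4.729725\,v-0.2027025\,.
\end{align*}
Expanding first~\eqref{defQ} and then $B(v)=\sum_{j=0}^7b_jv^j$, we find the following values.
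\[
\begin{array}{c|r|r}
j & c_j & b_j\\ \hline
0 & 1.00000000 & 0.345376093750\\
1 & 0.17000000 & -0.923869334375\\
2 & -0.99850000 & -4.242447575000\\
3 & -4.18592500 & 4.004925312500\\
4 & 4.21415000 & -6.594037500000\\
5 & -6.55543125 & 14.138343750000\\
6 & 13.96942500 & -8.993250000000\\
7 & -8.94993750 & 1.708875000000\\
8 & 1.70887500 &
\end{array}
\]

\step{II}{The tail is non-negative.}
The coefficients of the polynomial $A$ of Lemma~\ref{poly} are the numbers $b_j$ rounded down to four decimals, so $B\geq A$ on $[0,+\infty)$. By~\eqref{tail} and Lemmas~\ref{mills} and~\ref{poly}, for every $r\geq0$ we have
\[
K(r)\geq\frac{t\varphi(t)}{10}\bigg(\frac{v+0.5}{v^2+0.6\,v+0.03}+A(v)\bigg)=\frac{t\varphi(t)}{10}\cdot\frac{T(v)}{v^2+0.6\,v+0.03}\geq0\,.
\]
Thus $\kappa$ is admissible.

\step{III}{The three constants.}
Differentiating~\eqref{tail} at $r=0$, and recalling that $\sqrt{2\pi}\,\varphi(0)=1$, we get
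\[
\kappa(0)=-K'(0)=1-\frac{b_0}{10}=0.965462390625\,.
\]
Moreover, $\hat\kappa(\xi)=1-\pi(1-c_1/5)\xi^2+O(\xi^4)$ near the origin, and so
\[
\pi m_2(\kappa)=-\frac{\hat\kappa''(0)}{4\pi}=\frac12\bigg(1-\frac{c_1}5\bigg)=0.483\,.
\]
Finally, $m_3(\kappa)=6\int_0^\infty r^2K(r)\,dr$ by~\eqref{intg}. We insert~\eqref{tail} and use the identities
\begin{align*}
\int_0^\infty t^2\Psi(t)\,dt=\frac2{3\sqrt{2\pi}}\,,&&\int_0^\infty t^{2j+3}\varphi(t)\,dt=\frac{2^{j+1}(j+1)!}{\sqrt{2\pi}}\,,
\end{align*}
which yield
\[
\frac\pi6\,m_3(\kappa)=\frac1{4\pi}\bigg(\frac23+\frac15\sum_{j=0}^7\frac{(j+1)!}{5^j}\,b_j\bigg)\,.
\]
Rounding each term up, the last sum is at most
\[
0.346-0.369-1.018+0.769-1.266+3.258-2.900+0.882=-0.298\,.
\]
Hence $\frac\pi6\,m_3(\kappa)<0.61/(4\pi)<0.05$, and~\eqref{values} is proved.
\end{proof}

\section{Proof of Theorem~A\label{secproof}}

The main result now follows by putting together the two estimates of Section~\ref{secest}.

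\begin{proof}[Proof of Theorem~A]
We apply Lemma~\ref{criterion} to the kernel of Proposition~\ref{kernel}. By~\eqref{values} we have
\begin{align*}
\kappa(0)+\pi m_2(\kappa)=1.448462390625<1.4485\,,&&\frac\pi6\,m_3(\kappa)<0.05\,,
\end{align*}
and so~\eqref{genest} implies~\eqref{mainineq}.

Let us now take $\Omega=\Omega_N$, whose perimeter is $6N^{2/3}$. For every configuration $X$ of $N$ points, \eqref{mainineq} gives
\[
\frac{\E(X,\Omega_N)}N\geq-1.4485-0.3\,N^{-1/3}\,.
\]
Taking the infimum over $X$ and letting $N\to\infty$, we find $\ej\geq-1.4485$. By~\eqref{average}, the last displayed estimate remains true with $\E_{\rm ind}(\mathbb P)$ in place of $\E(X,\Omega_N)$, for every symmetric probability measure $\mathbb P$ whose marginals are uniform on $\Omega_N$. Therefore also $e_{\rm UEG}\geq-1.4485$.
\end{proof}

\end{document}
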